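\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\uc}{u_{\mathrm{c}}}
\newcommand{\us}{u_{\mathrm{s}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of diffusive decay for small solutions of the viscoelastic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

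\begin{document}

\maketitle

\begin{abstract}
Gar\'enaux and de Rijk proved that small localized solutions of the viscoelastic Klein-Gordon equation are global and decay diffusively, with a logarithmic gain, if the nonlinearity satisfies a sign condition. We give a short, self-contained proof of this theorem. Nonresonant terms are removed by the normal form of a planar ordinary differential equation, applied pointwise in space. The resulting equation is controlled by a Lyapunov function, built from the mass and from a vector field annihilating the complex heat kernel. The argument also improves the logarithmic exponent in the remainder from $\frac23$ to $\frac32$ and gives global existence in the boundary case of the sign condition.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{align} \label{e:KG}
u_{tt} + u - \partial_x^2 u - \alpha \partial_x^2 u_t = N(u), \qquad u(x,t) \in \R, \ x \in \R, \ t \geq 0,
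\end{align}
which describes the displacement of a Kelvin-Voigt medium with viscosity $\alpha > 0$ under a nonlinear restoring force. We assume $N(0) = N'(0) = 0$.

Viscosity damps all Fourier modes except the one at frequency $k = 0$, which oscillates like $\re^{\pm \ri t}$. Localized solutions of the linearized equation therefore decay, in general, only as fast as those of the heat equation~\cite{DI}; see~\cite{DPS} for recent results on the linear energy decay. At this rate quadratic and cubic terms are not small perturbations, and in the heat equation they can cause blow-up from arbitrarily small data~\cite{Fujita,Hayakawa}.

Gar\'enaux and de Rijk~\cite{GdR} discovered that the oscillations in time neutralize all of these terms but one, and that the remaining cubic term is absorbing if
\begin{align} \label{e:sign}
\gamma := \tfrac16\left(3N'''(0) + 5N''(0)^2\right) < 0.
\end{align}
They deduced global existence and logarithmically enhanced decay of small solutions. Their proof, the only one we know of, combines the space-time resonances method, which is closely related to Shatah's normal forms~\cite{Shatah}, with a decomposition into a Gaussian and a remainder taken from~\cite{dRS}. Logarithmic corrections of this kind had been found earlier by Hayashi, Kaikina and Naumkin~\cite{HKN} for dissipative equations with cubic nonlinearities. Our purpose is to give a simpler proof of the main theorem of~\cite{GdR}.

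\subsection{Main result}

We write $\hat f(k) = \int_\R \re^{-\ri kx} f(x) \,\de x$ for the Fourier transform.

\begin{theorem}[Global existence and diffusive decay] \label{t:main}
Suppose that $\alpha > 0$ and that $N \in C^4(\R)$ satisfies $N(0) = N'(0) = 0$ and~\eqref{e:sign}. There are $M_0,\eps > 0$ with the following property. For all real-valued $u_0 \in H^2(\R)$ and $w_0 \in L^2(\R)$ with
\begin{align*}
E_0 := \|\hat u_0\|_{H^1 \cap L^1} + \|\hat w_0\|_{H^1 \cap L^1} < \eps,
\end{align*}
equation~\eqref{e:KG} has a unique global classical solution
\begin{align} \label{e:class}
u \in C\big([0,\infty),H^2\big) \cap C^1\big([0,\infty),L^2\big) \cap C^1\big((0,\infty),H^2\big) \cap C^2\big((0,\infty),L^2\big)
\end{align}
with $u(0) = u_0$ and $u_t(0) = w_0$. For $x \in \R$ and $t \geq 0$ it satisfies
\begin{align} \label{e:diff}
\|u(t)\|_{L^\infty} \leq \frac{M_0E_0}{\sqrt{1+t}}, \qquad \|u(t)\|_{L^2} \leq \frac{M_0E_0}{(1+t)^{\frac14}}
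\end{align}
and
\begin{align} \label{e:pointwise}
|u(x,t)| \leq \frac{M_0}{\sqrt{(1+t)\log(2+t)}} \exp\left(-\frac{\alpha x^2}{2(1+\alpha^2)(1+t)}\right) + \frac{M_0}{\sqrt{1+t}\,(\log(2+t))^{\frac32}}.
\end{align}
\end{theorem}

This contains~\cite[Theorem~1.1]{GdR}. There, $\hat u_0$ and $\hat w_0$ are measured in $W^{1,1} \cap W^{1,\infty}$, which embeds continuously into $H^1 \cap L^1$, and the last exponent in~\eqref{e:pointwise} is $\frac23$. The case $\gamma = 0$ is treated in Remark~\ref{r:boundary}. We do not address~\cite[Theorem~1.2]{GdR}, a separate lifespan estimate for less localized data.

\subsection{Technical summary}

We keep the outline of~\cite{GdR}: filter out the damped modes, remove the nonresonant terms, and follow the amplitude of a Gaussian. No result of that paper is used, and the last two steps are carried out differently.

\emph{A pointwise normal form.} Since only $k = 0$ is critical, it suffices to normalize the oscillator $u'' + u = N(u)$. We apply its Poincar\'e normal form transformation, a cubic polynomial (cf.~\cite[Chapter~3]{Kuznetsov}), to the critical mode at each point $x$. The errors this creates contain two spatial derivatives and decay faster. Thus no phase functions or multilinear Fourier multipliers are needed. Up to irrelevant terms, the new unknown solves the Ginzburg-Landau equation
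\begin{align*}
Z_t = \ri Z + d\, \partial_x^2 Z - \tfrac{\ri\gamma}{2} |Z|^2 Z, \qquad d := \tfrac12(\alpha - \ri).
\end{align*}

\emph{A Lyapunov function.} The operator $J = x + 2d(1+t)\partial_x$ commutes with $\partial_t - d\,\partial_x^2$, and its kernel is spanned by the Gaussian solution of this heat equation. So $JZ$ measures the distance of $Z$ from the multiples of the Gaussian, and it obeys a plain $L^2$-energy estimate. We find that
\begin{align*}
V = \Big|\int_\R Z \,\de x\Big|^2 + \frac{\|JZ\|_{L^2}^2}{\sqrt{1+t}} \qquad \text{satisfies} \qquad V' \leq -\frac{cV^2}{1+t} + \text{integrable terms}
\end{align*}
with $c > 0$. This replaces both the Duhamel estimates on the remainder and the analysis of the amplitude in polar coordinates in~\cite{GdR}. The continuity argument involves three norms instead of twelve, and none has a logarithmic weight. The logarithms are read off afterwards.

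The operator $J$ is a complex version of the Galilean operator $x + \ri t\partial_x$, used for the cubic Schr\"odinger equation by Hayashi and Naumkin~\cite{HN}, among others. Kusaba and Ozawa~\cite{KO} used the same commutation relation to obtain weighted estimates for supercritical Ginzburg-Landau equations. Energy estimates in self-similar norms for damped wave equations appear in work of Gallay and Raugel~\cite{GR}. The device for extracting logarithmic decay from the inequality for $V$ is taken from Kim and Sunagawa~\cite{KS}, who attribute it to earlier work.

\paragraph{Organization.} After fixing notation in~\S\ref{s:notation}, we treat local existence in~\S\ref{s:local} and the linear equation in~\S\ref{s:linear}. The damped modes are estimated in~\S\ref{s:filters}, the normal form is applied in~\S\ref{s:normal}, and the inequality for $V$ is derived in~\S\ref{s:reduced}. Section~\ref{s:proof} concludes the proof.

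\section{Notation and function spaces} \label{s:notation}

We write $a \lesssim b$ if $a \leq Cb$ for a constant $C > 0$ depending only on $\alpha$ and $N$, and $a \simeq b$ if $a \lesssim b \lesssim a$. The Fourier multiplier with symbol $\sigma(k)$ is denoted by $\sigma(D)$. The space $L^2_1 = \{f : \hat f \in H^1\}$ carries the norm $\|f\|_{L^2} + \|xf\|_{L^2}$.

Throughout, $\tau = 1+t$. At time $t$ we use the norms
\begin{align*}
\|f\|_Y = \tau^{\frac14}\|f\|_{L^2} + \tau^{-\frac14}\|xf\|_{L^2}, \qquad \|f\|_X = \|f\|_Y + \tau^{\frac34}\|f_x\|_{L^2}.
\end{align*}
These are the norms of the rescaled function $\sqrt{\tau} f(\sqrt{\tau}\,\cdot)$ in $L^2_1$ and in $L^2_1 \cap H^1$. The Cauchy-Schwarz inequality, the bound $\|f\|_{L^\infty}^2 \leq \|f\|_{L^2}\|f_x\|_{L^2}$ and the product rule give
\begin{align} \label{e:basic}
\|f\|_{L^1} \lesssim \|f\|_Y, \qquad \|f\|_{L^\infty} \leq \tau^{-\frac12}\|f\|_X, \qquad \|fg\|_X \lesssim \tau^{-\frac12}\|f\|_X\|g\|_X.
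\end{align}
Moreover, for $\sigma \in W^{1,\infty}$ we have
\begin{align} \label{e:mult}
x\,\sigma(D) = \sigma(D)\,x + \ri\sigma'(D), \qquad \text{and hence} \qquad \|\sigma(D)f\|_Y \lesssim \|\sigma\|_{W^{1,\infty}}\|f\|_Y.
\end{align}

\section{Local existence and uniqueness} \label{s:local}

\begin{proposition} \label{p:local}
For $(u_0,w_0) \in H^2 \times L^2$, equation~\eqref{e:KG} has a unique maximal solution with these data and with the regularity~\eqref{e:class} on an interval $[0,T_{\max})$. If $\|u(t)\|_{L^\infty}$ is bounded on this interval, then $T_{\max} = \infty$.
\end{proposition}

\begin{proof}
We use a standard fact~\cite[\S7.1]{Lunardi}. Let $\mathcal{A}$ generate an analytic $C_0$-semigroup on a Banach space $E$ and let $\mathcal{N} \colon E \to E$ be Lipschitz on bounded sets. Then, for each initial value in $E$, the equation $v_t = \mathcal{A}v + \mathcal{N}(v)$ has a unique maximal solution in $C([0,T_{\max}),E) \cap C^1((0,T_{\max}),E) \cap C((0,T_{\max}),\operatorname{dom}\mathcal{A})$, and this solution is unbounded if $T_{\max} < \infty$.

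In the spirit of~\cite{Pego}, put $v_1 = u_t$ and $v_2 = u_t + \alpha(1-\partial_x^2)u$. This is an isomorphism from $H^2 \times L^2$ onto $E = L^2 \times L^2$, and it turns~\eqref{e:KG} into
\begin{align*}
\partial_t v_1 = \alpha\partial_x^2 v_1 + \tfrac1\alpha(v_1-v_2) + N(u), \qquad \partial_t v_2 = \alpha v_1 + \tfrac1\alpha(v_1-v_2) + N(u),
\end{align*}
with $u = \frac1\alpha(1-\partial_x^2)^{-1}(v_2-v_1)$. Conversely, subtracting the two equations gives back $u_t = v_1$. Since $H^2 \hookrightarrow L^\infty$, the above fact applies with $\mathcal{A} = \operatorname{diag}(\alpha\partial_x^2,0)$, and its solution class corresponds exactly to~\eqref{e:class}. If $u$ is bounded in $L^\infty$, then $\|\mathcal{N}(v)\|_E \leq C\|v\|_E$ along the solution, so Gr\"onwall's lemma excludes $T_{\max} < \infty$.
\end{proof}

From now on $u$ denotes this solution, for data with $E_0 < \infty$.

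\section{Linear estimates} \label{s:linear}

Let $S_0(k,t)$ and $S_1(k,t)$ solve
\begin{align} \label{e:ode}
S_{tt} + \alpha k^2 S_t + (1+k^2)S = 0
\end{align}
with $(S,S_t) = (1,0)$ and $(S,S_t) = (0,1)$ at $t = 0$, respectively. Both are smooth in $(k,t)$. Taking the Fourier transform of~\eqref{e:KG} yields
\begin{align} \label{e:duhamel}
u(t) = S_0(D,t)u_0 + S_1(D,t)w_0 + \int_0^t S_1(D,t-s)N(u(s)) \,\de s.
\end{align}

\begin{lemma} \label{l:linear}
Let $\theta = \frac{1}{8\alpha}$. For $|k| \geq \frac1\alpha$ and $t \geq 0$ we have
\begin{align*}
|S_0| + k^2|S_1| + |\partial_k S_0| + |\partial_k S_1| \lesssim \re^{-\theta t}.
\end{align*}
\end{lemma}

\begin{proof}
The characteristic roots of~\eqref{e:ode} are $\lambda_\pm = -\frac12\alpha k^2 \pm (\frac14\alpha^2k^4 - 1 - k^2)^{1/2}$. Either both have real part $-\frac12\alpha k^2$, or $-\alpha k^2 \leq \lambda_- \leq -\frac12\alpha k^2$ and $\lambda_+ = (1+k^2)/\lambda_- \leq -\frac1\alpha$. In both cases $\Re\lambda_+ \leq -2\theta$, $\Re\lambda_- \leq -2\theta - \frac14\alpha k^2$ and $|\lambda_-| \lesssim k^2$. The identities
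\begin{align*}
S_1 &= \int_0^t \re^{\lambda_+(t-s) + \lambda_- s} \,\de s, & \partial_t S_1 &= \re^{\lambda_+t} + \lambda_- S_1,\\
S_0 &= \partial_t S_1 + \alpha k^2 S_1, & \partial_t S_0 &= -(1+k^2)S_1
\end{align*}
show in turn that $k^2S_1$, $\partial_tS_1$, $S_0$ and $\partial_tS_0$ are $\bigo(\re^{-2\theta t})$. Differentiating~\eqref{e:ode} in $k$, we then find
\begin{equation*}
\partial_k S_j(k,t) = -2k\int_0^t S_1(k,t-s)\,(S_j + \alpha\partial_t S_j)(k,s) \,\de s = \bigo\big(t\re^{-2\theta t}\big), \qquad j = 0,1. \qedhere
\end{equation*}
\end{proof}

As a first consequence, the solution stays localized:
\begin{align} \label{e:localized}
u,\, N(u) \in C\big([0,T_{\max}),L^2_1\big).
\end{align}
Indeed, $S_j(\cdot,t)$ is bounded in $W^{1,\infty}(\R)$, locally uniformly in $t$. So $S_j(D,t)$ is bounded on $L^2$ and on $L^2_1$, and strongly continuous in $t$ by dominated convergence. Write $N(u) = nu$ with $n \in C([0,T_{\max}),L^\infty)$. For this fixed $n$, equation~\eqref{e:duhamel} is a linear Volterra equation. It has exactly one continuous solution with values in $L^2_1$ and exactly one with values in $L^2$. The two coincide, which proves~\eqref{e:localized}.

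\section{Mode filters} \label{s:filters}

For $|k| \leq \frac2\alpha$ the characteristic roots of~\eqref{e:ode} are $\lambda$ and $\bar\lambda$, where
\begin{align*}
\lambda(k) = -\tfrac12\alpha k^2 + \ri\omega(k), \qquad \omega(k) = \big(1 + k^2 - \tfrac14\alpha^2k^4\big)^{\frac12} \geq 1.
\end{align*}
Fix an even, real $\chi \in C_c^\infty(-\frac2\alpha,\frac2\alpha)$ with $\chi = 1$ on $[-\frac1\alpha,\frac1\alpha]$, and set $q = \chi/\omega$. We define the critical mode $z$, and split $u = \uc + \us$, by
\begin{align*}
\hat z = -\tfrac{\ri}{2}\, q\,\big(\hat u_t - \bar\lambda\hat u\big), \qquad \uc = \chi(D)u, \qquad \us = (1-\chi(D))u.
\end{align*}
Since $u$ is real and $q,\lambda$ are even, $\bar z$ has Fourier transform $\frac\ri2 q(\hat u_t - \lambda\hat u)$. Hence $\uc = z + \bar z$.

Fix a real $p \in C_c^\infty(\R)$ that equals $\omega - 1 - \frac12k^2$ on the support of $\chi$. On that set we have $\lambda = \ri - dk^2 + \ri p$ with $d = \frac12(\alpha - \ri)$, and~\eqref{e:KG} reads $(\partial_t - \lambda)(\partial_t - \bar\lambda)\hat u = \widehat{N(u)}$. Therefore
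\begin{align} \label{e:z}
z_t = \ri z + \calL z - \tfrac{\ri}{2}\, q(D)N(u), \qquad \calL := d\,\partial_x^2 + \ri p(D).
\end{align}
Since $p = \bigo(k^4)$ and $q = 1 + \bigo(k^2)$ at $k = 0$, there are $\sigma_1,\sigma_2,\sigma_3 \in W^{1,\infty}$ such that
\begin{align} \label{e:symbols}
\calL = \sigma_1(D)\partial_x^2, \qquad q(D) - 1 = \sigma_2(D)\partial_x^2, \qquad p'(D) = \sigma_3(D)\partial_x^2.
\end{align}
The function $\hat z(t)$ is supported in $[-\frac2\alpha,\frac2\alpha]$, and $\hat z(0) \in H^1$. So~\eqref{e:localized} and~\eqref{e:z} imply that $z$ and all its $x$-derivatives lie in $C^1([0,T_{\max}),L^2_1)$. The same then holds for polynomials in $z,\bar z$ without constant term, which justifies the computations below.

We will control the continuous function
\begin{align*}
\eta(t) = \|z(t)\|_X + \|\us(t)\|_Y + \tau^{\frac54}\|\us(t)\|_{L^\infty},
\end{align*}
which satisfies $\eta(0) \lesssim E_0$. \emph{Until the end of~\S\ref{s:reduced} we work on an interval $[0,T] \subset [0,T_{\max})$ on which}
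\begin{align} \label{e:boot}
\eta(t) \leq \delta \leq \delta_0.
\end{align}
Here $\delta_0 \in (0,1)$ is small and depends only on $\alpha$ and $N$. Implicit constants do not depend on $T$ or $\delta$. From~\eqref{e:basic} and $|N(u) - N(\uc)| \lesssim (|u| + |\uc|)|\us|$ we obtain
\begin{align} \label{e:apriori}
\|u\|_{L^\infty} \lesssim \delta\tau^{-\frac12}, \qquad \|u\|_Y \lesssim \delta, \qquad \|N(u) - N(\uc)\|_Y \lesssim \delta^2\tau^{-\frac54}.
\end{align}

\begin{lemma} \label{l:damped}
We have $\|\us\|_Y + \tau^{\frac54}\|\us\|_{L^\infty} \lesssim E_0 + \delta^2$.
\end{lemma}

\begin{proof}
By~\eqref{e:apriori} and $|1-\chi(k)| \lesssim \min\{1,|k|\}$,
\begin{align*}
\|(1-\chi(D))N(u)\|_{L^2} &\lesssim \|N'(\uc)\partial_x\uc\|_{L^2} + \|N(u) - N(\uc)\|_{L^2} \lesssim \delta^2\tau^{-\frac54},\\
\|N(u)\|_{L^2_1} &\lesssim \tau^{\frac14}\|u\|_{L^\infty}\|u\|_Y \lesssim \delta^2\tau^{-\frac14}.
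\end{align*}
Apply $1-\chi(D)$ to~\eqref{e:duhamel} and use Lemma~\ref{l:linear}. Since $k^{-2}$ is square integrable on $|k| \geq \frac1\alpha$, we get, using the Cauchy-Schwarz inequality in the first line,
\begin{align*}
\|\hat{u}_{\mathrm{s}}(t)\|_{L^1} &\lesssim \re^{-\theta t}E_0 + \delta^2\int_0^t \re^{-\theta(t-s)}(1+s)^{-\frac54} \,\de s \lesssim (E_0 + \delta^2)\tau^{-\frac54},\\
\|\hat{u}_{\mathrm{s}}(t)\|_{H^1} &\lesssim \re^{-\theta t}E_0 + \delta^2\int_0^t \re^{-\theta(t-s)}(1+s)^{-\frac14} \,\de s \lesssim (E_0 + \delta^2)\tau^{-\frac14}.
\end{align*}
The claim follows, as $\|\us\|_{L^\infty} \lesssim \|\hat{u}_{\mathrm{s}}\|_{L^1}$ and $\|\us\|_Y \lesssim \tau^{\frac14}\|\hat{u}_{\mathrm{s}}\|_{H^1}$.
\end{proof}

\section{Eliminating nonresonant terms} \label{s:normal}

In the variable $\zeta = \frac12(u - \ri u')$ the oscillator $u'' + u = N(u)$ reads
\begin{align*}
\zeta' = h(\zeta) := \ri\zeta - \tfrac{\ri}{2}N(\zeta + \bar\zeta).
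\end{align*}
We compute its normal form. For a polynomial $P$ in $\zeta$ and $\bar\zeta$, let $P'(\zeta)[\xi] = \xi\,\partial_\zeta P + \bar\xi\,\partial_{\bar\zeta}P$ be its derivative in the direction $\xi \in \C$.

\begin{lemma} \label{l:poincare}
There is a polynomial $P$ in $\zeta$ and $\bar\zeta$, with terms of degrees two and three only, such that $\Phi(\zeta) = \zeta + P(\zeta)$ satisfies
\begin{align*}
\Phi'(\zeta)[h(\zeta)] = \ri\Phi(\zeta) - \tfrac{\ri\gamma}{2}|\Phi(\zeta)|^2\Phi(\zeta) + \bigo(|\zeta|^4), \qquad |\zeta| \leq 1.
\end{align*}
\end{lemma}

\begin{proof}
Write $N(v) = av^2 + bv^3 + \bigo(v^4)$, so that $\gamma = 3b + \frac{10}{3}a^2$. We have
\begin{align*}
\Phi'(\zeta)[h(\zeta)] - \ri\Phi(\zeta) = HP - \tfrac{\ri}{2}N(\zeta+\bar\zeta)\big(1 + \partial_\zeta P - \partial_{\bar\zeta}P\big),
\end{align*}
where the operator $HP = P'(\zeta)[\ri\zeta] - \ri P$ multiplies $\zeta^j\bar\zeta^l$ by $\ri(j-l-1)$. The quadratic terms cancel if $P$ has quadratic part $\frac a2(\zeta^2 - 2\zeta\bar\zeta - \frac13\bar\zeta^2)$. If $P_3$ denotes the cubic part of $P$, the cubic terms are then
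\begin{align*}
HP_3 - \tfrac{\ri}{2}\Big(b(\zeta+\bar\zeta)^3 + a^2(\zeta+\bar\zeta)^2\big(2\zeta - \tfrac23\bar\zeta\big)\Big).
\end{align*}
The only cubic monomial annihilated by $H$ is $\zeta^2\bar\zeta$, so we can choose $P_3$ to cancel the other three. The coefficient of $\zeta^2\bar\zeta$ is $-\frac\ri2(3b + 4a^2 - \frac23a^2) = -\frac{\ri\gamma}{2}$. Finally, $\zeta^2\bar\zeta = |\Phi|^2\Phi + \bigo(|\zeta|^4)$.
\end{proof}

We now set $Z(x,t) = \Phi(z(x,t))$. Then $Z - z = P(z)$ and $Z_x - z_x = P'(z)[z_x]$. The product estimate in~\eqref{e:basic} gives $\|Z - z\|_X \lesssim \delta\|z\|_X$ and $\|Z_x - z_x\|_X \lesssim \delta\|z_x\|_X$. Thus, for small $\delta_0$,
\begin{align} \label{e:equiv}
\|Z\|_X \simeq \|z\|_X, \qquad \|Z_x\|_X \simeq \|z_x\|_X.
\end{align}

\begin{proposition} \label{p:GL}
The function $Z$ solves
\begin{align} \label{e:Z}
Z_t = \ri Z + \calL Z + F, \qquad F = -\tfrac{\ri\gamma}{2}|Z|^2Z + R,
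\end{align}
with $\|R\|_Y \lesssim \delta^2\tau^{-\frac54} + \delta\tau^{-\frac34}\|Z_x\|_X$.
\end{proposition}

\begin{proof}
Equation~\eqref{e:z} can be written as $z_t = h(z) + \calL z + g$ with
\begin{align*}
g = -\tfrac{\ri}{2}\, q(D)\big(N(u) - N(\uc)\big) - \tfrac{\ri}{2}\big(q(D) - 1\big)N(\uc).
\end{align*}
By the chain rule and Lemma~\ref{l:poincare}, equation~\eqref{e:Z} holds with
\begin{align*}
R = \Phi'(z)[g] + P'(z)[\calL z] - \calL\big(P(z)\big) + \bigo(|z|^4).
\end{align*}
The last term has $Y$-norm $\bigo(\delta^4\tau^{-3/2})$, and $\Phi'(z)$ is bounded. The first term of $g$ is estimated by~\eqref{e:mult} and~\eqref{e:apriori}. For the second term of $g$ and for $\calL(P(z))$ we use~\eqref{e:mult},~\eqref{e:symbols} and
\begin{align*}
|\partial_x^2 N(\uc)| + |\partial_x^2 P(z)| \lesssim |z||z_{xx}| + |z_x|^2.
\end{align*}
Altogether,
\begin{align*}
\|R\|_Y \lesssim \delta^2\tau^{-\frac54} + \|z\|_Y\big(\|z_{xx}\|_{L^\infty} + \|\calL z\|_{L^\infty}\big) + \|z_x\|_{L^\infty}\|z_x\|_Y.
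\end{align*}
Whenever $\hat f$ is supported in $[-\frac2\alpha,\frac2\alpha]$, we have $\|f\|_{L^\infty} \lesssim \|f\|_{L^2}$. Hence
\begin{align*}
\|z_{xx}\|_{L^\infty} + \|\calL z\|_{L^\infty} \lesssim \|z_{xx}\|_{L^2} \leq \tau^{-\frac34}\|z_x\|_X, \qquad \|z_x\|_{L^\infty} \lesssim \|z_x\|_{L^2} \leq \delta\tau^{-\frac34},
\end{align*}
and~\eqref{e:equiv} completes the proof.
\end{proof}

\section{Reduced equations} \label{s:reduced}

Taking principal square roots throughout, we define
\begin{align*}
J = x + 2d\tau\partial_x, \qquad G(x,t) = \frac{1}{\sqrt{4\pi d\tau}}\exp\left(-\frac{x^2}{4d\tau}\right).
\end{align*}
The solutions of $Jf = 0$ are the multiples of $G$. Moreover, $\int_\R G \,\de x = 1$ and $\|G\|_X$ is independent of $t$.

\begin{lemma} \label{l:J}
For $f \in L^2_1 \cap H^1$ we have
\begin{align*}
\Big\|f - G\int_\R f \,\de x\Big\|_X \lesssim \tau^{-\frac14}\|Jf\|_{L^2} \lesssim \|f\|_X.
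\end{align*}
\end{lemma}

\begin{proof}
The second inequality is immediate. For the first we may assume $\tau = 1$, by rescaling, and $\int f \,\de x = 0$, by subtracting a multiple of $G$. Expanding the square of $Jf = (xf - \ri f') + \alpha f'$ and integrating by parts gives
\begin{align*}
\|Jf\|_{L^2}^2 + \alpha\|f\|_{L^2}^2 = \|xf - \ri f'\|_{L^2}^2 + \alpha^2\|f'\|_{L^2}^2.
\end{align*}
Hence $\|f\|_X \lesssim \|Jf\|_{L^2} + \|f\|_{L^2}$. If the claim were false, there would be $f_n$ with integral zero, $\|f_n\|_X = 1$ and $\|Jf_n\|_{L^2} \to 0$. As $L^2_1 \cap H^1$ embeds compactly into $L^2$, a subsequence converges in $L^2$. By the last estimate it also converges in the $X$-norm. Its limit is a nonzero multiple of $G$ with integral zero, which is impossible.
\end{proof}

We introduce the scalar quantities
\begin{align*}
A = \int_\R Z \,\de x, \qquad y = \tau^{-\frac14}\|JZ\|_{L^2}, \qquad y_1 = \tau^{\frac14}\|\partial_x JZ\|_{L^2}, \qquad V = |A|^2 + y^2.
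\end{align*}
Lemma~\ref{l:J},~\eqref{e:basic} and~\eqref{e:equiv} show that
\begin{align} \label{e:V}
\|Z - AG\|_X \lesssim y, \qquad \sqrt{V} \simeq \|Z\|_X \simeq \|z\|_X \leq \delta.
\end{align}
The function $Z_x$ has integral zero, and $JZ_x = \partial_xJZ - Z$. So Lemma~\ref{l:J} also gives $\|Z_x\|_X \lesssim \tau^{-1/2}(\delta + y_1)$. Inserting this into Proposition~\ref{p:GL}, and using~\eqref{e:basic} for the cubic term, we obtain
\begin{align} \label{e:RF}
\tau\|R\|_Y \lesssim \delta\tau^{-\frac14}(\delta + y_1), \qquad \tau\|F\|_Y \lesssim V^{\frac32} + \delta\tau^{-\frac14}(\delta + y_1).
\end{align}

\begin{proposition} \label{p:lyapunov}
There is $\nu > 0$, depending only on $\alpha$ and $N$, such that for small $\delta_0$
\begin{align}
\tau(y^2)' + \tfrac14y^2 + \tfrac\alpha2y_1^2 &\lesssim V^3 + \tau^{-1}V + \delta^4\tau^{-\frac12}, \label{e:yineq}\\
\tau V' + \tfrac\nu4V^2 &\lesssim \tau^{-1}V + \delta^3\tau^{-\frac14}. \label{e:Vineq}
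\end{align}
\end{proposition}

\begin{proof}
\textbf{Energy estimate.} The operator $J$ commutes with $\partial_t - d\,\partial_x^2$, and $Jp(D) = p(D)J + \ri p'(D)$ by~\eqref{e:mult}. Applying $J$ to~\eqref{e:Z} and using~\eqref{e:symbols} therefore gives
\begin{align*}
\partial_t(JZ) = (\ri + \calL)JZ + xF + \partial_x\big(2d\tau F - \sigma_3(D)Z_x\big).
\end{align*}
We take the real part of the $L^2$-product with $2JZ$ and integrate by parts. Since $\ri + \ri p(D)$ is skew-adjoint and $2\Re d = \alpha$, we find
\begin{align*}
\frac{\de}{\de t}\|JZ\|_{L^2}^2 + \alpha\|\partial_xJZ\|_{L^2}^2 \lesssim \|xF\|_{L^2}\|JZ\|_{L^2} + \big(\tau\|F\|_{L^2} + \|Z_x\|_{L^2}\big)\|\partial_xJZ\|_{L^2}.
\end{align*}
Multiplying by $\sqrt\tau$ and using~\eqref{e:V} and~\eqref{e:RF}, we arrive at
\begin{align*}
\tau(y^2)' + \tfrac12y^2 + \alpha y_1^2 &\lesssim \big(\tau\|F\|_Y + \tau^{-\frac12}\|Z\|_X\big)(y + y_1)\\
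&\lesssim \big(V^{\frac32} + \tau^{-\frac12}V^{\frac12} + \delta^2\tau^{-\frac14} + \delta y_1\big)(y + y_1).
\end{align*}
For small $\delta_0$, Young's inequality yields~\eqref{e:yineq}.

\smallskip
\noindent\textbf{Mass estimate.} The symbol of $\calL$ vanishes at $k = 0$, so integrating~\eqref{e:Z} in $x$ gives $A' = \ri A + \int_\R F \,\de x$. By~\eqref{e:basic} and~\eqref{e:V},
\begin{align*}
\big\||Z|^2Z - |AG|^2AG\big\|_{L^1} \lesssim \big(\|Z\|_{L^\infty} + \|AG\|_{L^\infty}\big)^2\|Z - AG\|_{L^1} \lesssim \tau^{-1}Vy.
\end{align*}
The formula $\int_\R \re^{-cx^2} \de x = \sqrt{\pi/c}$, valid for $\Re c > 0$, shows that
\begin{align*}
\tau\int_\R |G|^2G \,\de x = \frac{1}{4\pi|d|\sqrt{2 + d/\bar d}} = \frac{1}{2\pi\sqrt{3\alpha^2 + 1 - 2\ri\alpha}} =: \kappa.
\end{align*}
Consequently,
\begin{align*}
\tau(A' - \ri A) = -\tfrac{\ri\gamma\kappa}{2}|A|^2A + \bigo\big(Vy + \tau\|R\|_Y\big).
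\end{align*}
As $\alpha > 0$, we have $\Im\kappa > 0$. So $\nu := -\gamma\Im\kappa$ is positive by the sign condition~\eqref{e:sign}. We multiply by $2\bar A$, take real parts, and use~\eqref{e:RF} and $|A| \leq \sqrt V \lesssim \delta$ to get
\begin{align} \label{e:Aineq}
\tau\big(|A|^2\big)' + \nu|A|^4 \lesssim V^{\frac32}y + \delta^2\tau^{-\frac14}(\delta + y_1).
\end{align}

\smallskip
\noindent\textbf{Conclusion.} We add~\eqref{e:yineq} and~\eqref{e:Aineq}, and absorb the factors $y$ and $y_1$ on the right of~\eqref{e:Aineq} by Young's inequality. This gives
\begin{align} \label{e:sum}
\tau V' + \nu|A|^4 + \tfrac18y^2 \lesssim V^3 + \tau^{-1}V + \delta^3\tau^{-\frac14}.
\end{align}
Recall that $y^2 \leq V \lesssim \delta^2$. For small $\delta_0$ we thus have $\nu|A|^4 + \frac18y^2 \geq \nu(|A|^4 + y^4) \geq \frac\nu2V^2$, while the term $V^3$ contributes at most $\frac\nu4V^2$. This proves~\eqref{e:Vineq}.
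\end{proof}

\section{Proof of main result} \label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $E_0 > 0$, since otherwise $u = 0$.

\smallskip
\noindent\textbf{Global existence and diffusive decay.} Suppose that~\eqref{e:boot} holds on $[0,T]$. By~\eqref{e:Vineq} we have $V' \lesssim \tau^{-2}V + \delta^3\tau^{-5/4}$, and $V(0) \lesssim E_0^2$ by~\eqref{e:V}. Gr\"onwall's lemma gives $V \lesssim E_0^2 + \delta^3$. Together with~\eqref{e:V} and Lemma~\ref{l:damped}, this yields
\begin{align} \label{e:key}
\eta(t) \leq C_0\big(E_0 + \delta^{\frac32}\big), \qquad t \in [0,T],
\end{align}
where $C_0$ depends only on $\alpha$ and $N$. We enlarge $C_0$ so that $\eta(0) \leq C_0E_0$ for all data.

Set $\delta = 4C_0E_0$, and choose $\eps$ so small that $E_0 < \eps$ implies $\delta \leq \delta_0$ and $\delta^{3/2} \leq E_0$. Then $\eta(0) < \delta$, and by~\eqref{e:key} the bound $\eta \leq \delta$ on $[0,T]$ improves to $\eta \leq \frac12\delta$. By continuity, $\eta \leq \delta$ on all of $[0,T_{\max})$. Now~\eqref{e:apriori} gives~\eqref{e:diff}, and Proposition~\ref{p:local} gives $T_{\max} = \infty$, the regularity~\eqref{e:class} and uniqueness.

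\smallskip
\noindent\textbf{Logarithmic decay.} Proposition~\ref{p:lyapunov} now applies for all $t \geq 0$. With $\ell = \log\tau$, inequality~\eqref{e:Vineq} implies
\begin{align*}
\tau\big(\ell^2V\big)' \leq 2\ell V - \tfrac\nu4(\ell V)^2 + C\ell^2\tau^{-\frac14} \leq \tfrac4\nu + C\ell^2\tau^{-\frac14} \lesssim 1.
\end{align*}
Dividing by $\tau$ and integrating, we get $\ell^2V \lesssim \ell$. As $V$ is bounded, it follows that
\begin{align} \label{e:logV}
|A|^2 \leq V \lesssim \frac{1}{\log(2+t)}.
\end{align}
Inserted into~\eqref{e:yineq}, this gives $(\tau^{1/4}y^2)' \lesssim \tau^{-3/4}(\log(2+t))^{-3}$. Hence
\begin{align} \label{e:logy}
y^2 \lesssim \tau^{-\frac14}\left(1 + \int_0^t \frac{\de s}{(1+s)^{\frac34}(\log(2+s))^3}\right) \lesssim \frac{1}{(\log(2+t))^3},
\end{align}
as one sees by splitting the integral at $1 + s = \sqrt\tau$.

\smallskip
\noindent\textbf{Pointwise estimate.} We have $u = 2\Re(Z - P(z)) + \us$. So~\eqref{e:basic},~\eqref{e:boot} and~\eqref{e:V} yield
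\begin{align*}
\|u - 2\Re(AG)\|_{L^\infty} \lesssim \tau^{-\frac12}\|Z - AG\|_X + \|z\|_{L^\infty}^2 + \|\us\|_{L^\infty} \lesssim \tau^{-\frac12}y + \tau^{-1}.
\end{align*}
Since
\begin{align*}
|G(x,t)| = \frac{1}{\sqrt{4\pi|d|\tau}}\exp\left(-\frac{\alpha x^2}{2(1+\alpha^2)\tau}\right),
\end{align*}
the estimate~\eqref{e:pointwise} follows from~\eqref{e:logV} and~\eqref{e:logy}.
\end{proof}

\begin{remark} \label{r:boundary}
If $\gamma = 0$, then $F = R$. The terms containing $V^{3/2}$ or $V^3$ are then absent from~\eqref{e:RF}--\eqref{e:sum}, so~\eqref{e:Vineq} holds with $\nu = 0$. The first step of the above proof needs nothing more. Hence global existence, uniqueness and~\eqref{e:diff} remain valid when $3N'''(0) + 5N''(0)^2 = 0$. For data as in Theorem~\ref{t:main}, this settles the boundary case left open in~\cite[Remark~1.3]{GdR}.
\end{remark}

\end{document}
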